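# A Column Generation and Rounding Approach with an Asymptotically Optimal Gap for the Entanglement Routing Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum network must share a limited number of entanglement channels among requests that each need a minimum end-to-end fidelity. We study the Entanglement Routing in Quantum Networks (ERQN) problem, which maximizes the number of requests admitted on single paths. A recent column generation method with neutral-atom pricing reached optimality gaps below 1% on small instances, without a worst-case guarantee. We determine the gap that can be guaranteed on networks of any size and topology. Let $L$ bound the length of a fidelity-feasible path, and let $B$ be the ratio of link capacity to demand. Unless $\mathrm{NP}\subseteq\mathrm{BQP}$, the best approximation ratio $\rho$ attainable in classical or quantum polynomial time satisfies
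$$\rho-1-\ln\rho=(1+o(1))\,\frac{\ln(1+L/B)}{B}\qquad\text{as }L/B\to\infty .$$
The relation holds up to a constant factor for every $B$ once $L$ exceeds an absolute constant. The bound is attained by classical column generation followed by a rounding procedure that respects all capacity and fidelity constraints. The same formula gives the integrality gap of the path relaxation, unconditionally.

## I. Introduction

Quantum networks connect distant devices by swapping entanglement along chains of repeaters. In each round, a controller learns which elementary links are available and assigns paths to a batch of requests. Every link offers a limited number of channels, and every hop lowers the fidelity of the delivered state. Admitting as many requests as possible is the ERQN problem, an unsplittable multicommodity flow problem with a fidelity constraint on each path.

Integer programming solves ERQN exactly but scales poorly, while fast heuristics may reject many requests needlessly. Naghmouchi *et al.* [1] proposed a compromise in which an emulated neutral-atom sampler generates the columns of a path formulation. With warm start and post-processing, they observed mean optimality gaps below 1% on networks of at most 30 nodes. Their study leaves open which gap can be certified at scale, and whether quantum pricing can improve it.

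We answer both questions in terms of two parameters. The first is the largest number $L$ of hops that the fidelity thresholds allow. The second is the number $B$ of requests that every link is able to carry. Define
$$J(\rho)=\rho-1-\ln\rho,\qquad \Lambda=\ln(1+L/B).$$
Theorem 1 gives a polynomial-time method that admits a fraction $\rho$ of the optimum with $BJ(\rho)=O(\Lambda)$, and with $BJ(\rho)\le(1+o(1))\Lambda$ as $L/B\to\infty$. Theorem 2 shows that both bounds are optimal, including the leading constant of the second. The table lists the resulting regimes for large $L$.

| Capacity | Best worst-case guarantee |
|---|---|
| $B\ll\ln L$ | ratio $\rho=L^{-(1+o(1))/B}$ |
| $\ln L\ll B\ll L$ | gap $1-\rho=(1+o(1))\sqrt{2\ln(L/B)/B}$ |
| $B=\Omega(L)$ | gap $1-\rho=\Theta(\sqrt L/B)$ |

The rounding accepts columns from any pricing routine, so it also supplies a worst-case guarantee for the method of [1] when pricing is run to certified optimality. All results are analytical, and we report no experiments.

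Section II collects the tools we use, and Section III discusses earlier work. Section IV defines the problem. Section V presents the method and its guarantee, and Section VI proves the matching limits. Section VII concludes.

## II. Large Deviations for Combinatorial Optimization

The function $J$ decreases from $+\infty$ to $0$ on $(0,1]$. It is the exponent in the Chernoff bounds: if $X$ is a sum of independent $[0,1]$-valued variables with mean $\ell$, then for $b\ge\ell$,
$$\Pr[X\ge b]\le \mathrm e^{-bJ(\ell/b)}\le(\mathrm e\ell/b)^b,\qquad \Pr[X\le \ell/2]\le \mathrm e^{-\ell/8}.\tag{1}$$

We use three properties of $J$:
$$J(\rho)\ge\tfrac12(1-\rho)^2,\qquad J(\rho)\le(1-\rho)^2\ \text{ if }\rho\ge\tfrac12,\tag{2}$$
$$\sqrt{J(\rho\rho')}\le\sqrt{J(\rho)}+\sqrt{J(\rho')},\tag{3}$$
$$bJ(\ell/b)\ge\tfrac12(b-\ell)\ln(b/\ell)\quad\text{for }0<\ell\le b.\tag{4}$$
The series $J(\rho)=\sum_{j\ge2}(1-\rho)^j/j$ gives (2). The identity $J(\rho\rho')=J(\rho)+J(\rho')+(1-\rho)(1-\rho')$ and (2) give (3). Inequality (4) says that the logarithmic mean of $b$ and $\ell$ is at most their arithmetic mean.

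Our hardness proof starts from *projection games*. Such a game consists of a biregular bipartite graph with sides $U$ and $W$, label sets $[Q]$ and $\Sigma$, and a map $\varphi_{uv}:[Q]\to\Sigma$ on each edge. A labeling satisfies an edge $uv$ if $\varphi_{uv}$ sends the label of $u$ to the label of $v$. The value of the game is the largest fraction of edges that one labeling satisfies.

**Fact 1** (PCP theorem and parallel repetition [2, 3, 4]). *There is a constant $c_0\ge3$ such that, for every $\delta\in(0,1/2]$, it is NP-hard to distinguish games of value $1$ from games of value at most $\delta$, with $Q,|\Sigma|\le\delta^{-c_0}$.*

## III. Related Work

Chakraborty *et al.* [5] formulated entanglement distribution as a length-bounded multicommodity flow. Zhang *et al.* [6] allowed heterogeneous fidelities and obtained approximation schemes. Both works let a request split over several paths. For single paths, Nguyen *et al.* [7] studied rounding and greedy methods with unit capacities and a hop bound, and Jia and Chen [8] rounded a packing formulation that includes purification. These works do not determine the best attainable ratio.

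The strongest applicable guarantees come from packing problems. Raghavan and Thompson [9] introduced independent rounding. Bansal *et al.* [10] added an alteration step and obtained ratio $\Omega(L^{-1/B})$ for programs with $L$ nonzero entries per column and width $B$, together with a matching integrality gap. Chekuri *et al.* [11] showed that $B=\Omega(\varepsilon^{-2}\ln(L/\varepsilon))$ suffices for gap $\varepsilon$. More recently, Guo *et al.* [12] proved the Komlós conjecture and gave a polynomial-time algorithm for it. By standard rounding arguments this yields gap $O(\sqrt L/B)$. Kathuria [13] bounded the discrepancy by $O(\sqrt{B\ln 2L})$ when the row sums are at most $B$.

Together these results give a gap of order $\min\{\sqrt{\ln(2L)/B},\sqrt L/B\}$. The upper bounds in the first and last rows of our table therefore follow from earlier work. In the middle row we replace $\ln L$ by $\ln(L/B)$ and obtain the optimal constant. At $B=L/\ln L$, for example, the gap falls from order $\sqrt{\ln L/B}$ to order $\sqrt{\ln\ln L/B}$.

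On the negative side, Guruswami *et al.* [14] proved hardness for bounded-length disjoint paths, and Andrews *et al.* [15] for undirected routing with congestion. Their bounds are expressed in the network size. For unit capacities, results on set packing [16] are finer than ours, and Trevisan's bounded-degree reduction [17] is a precursor of our construction.

Several of our techniques have earlier sources. Saving a logarithm by partial coloring is due to Spencer [18], and Lovett and Meka [19] gave a constructive version that freezes tight constraints. Bansal [20] combined iterated and randomized rounding at the cost of a constant factor in the Chernoff exponent. Our Lemma 3 makes that factor tend to one for a partial rounding. It uses Raghavan's pessimistic estimator [21] and a spectral choice of direction in the manner of Levy *et al.* [22]. Our reduction combines Feige's random partitions [4], random sparsification [17], and the high-girth method [15].

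To our knowledge, this is the first determination of the approximation threshold of ERQN, or of length-bounded unsplittable flow, as a joint function of path length and capacity.

## IV. Problem Statement and Formulations

### A. Problem statement

We adopt the model of [1]. The network is an undirected graph $G=(V,E)$. Link $e$ has capacity $C_e$ and fidelity factor $\pi_e\in(0,1]$, and each swap contributes a factor $\eta\in(0,1]$. Request $k\in K$ has endpoints $s_k,t_k$, demand $d_k>0$, and fidelity threshold $F_k$. Its feasible set $\Phi_k$ consists of the simple $s_k$–$t_k$ paths $p$ with
$$\eta^{|p|-1}\prod_{e\in p}\pi_e\ \ge\ T_k:=\frac{4F_k-1}{3}.$$
A routing gives each admitted request one path in $\Phi_k$, so that the total demand on each link is within its capacity. We write $\mathrm{OPT}$ for the largest number of admitted requests.

For positive integers $L$ and $B$, the class $\mathrm{ERQN}(L,B)$ consists of the instances with two properties:

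- every path in every $\Phi_k$ has at most $L$ links;
- $C_e\ge Bd_k$ whenever $e$ lies on a path in $\Phi_k$.

If $\eta\pi_{\max}<1$ and all $T_k>0$, feasible paths have at most $\max_k\ln(\eta T_k)/\ln(\eta\pi_{\max})$ links. Thus $L$ is set by the hardware quality and does not grow with the network.

### B. Path-Based Formulation

The *options* of request $k$ are its paths in $\Phi_k$ and rejection. We denote this set by $O_k$. An *assignment* $x$ gives each request a probability distribution on its options. A request is *fractional* if this distribution is not a point mass.

Put $a_{eo}=Bd_k/C_e$ if $o\in O_k$ is a path through $e$, and $a_{eo}=0$ otherwise. The value and the normalized loads of $x$ are
$$\operatorname{val}(x)=\sum_{o\text{ a path}}x_o,\qquad \ell_e(x)=\sum_o a_{eo}x_o .$$
The path relaxation maximizes $\operatorname{val}(x)$ subject to $\ell_e(x)\le B$ for all $e$. Its optimum is denoted by $\mathrm{LP}$, and $\mathrm{LP}\ge\mathrm{OPT}$. In $\mathrm{ERQN}(L,B)$ we have
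$$0\le a_{eo}\le1,\qquad \sum_e\ell_e(x)\le L\operatorname{val}(x).\tag{5}$$

## V. Column Generation and Rounding Method

This section describes the method and proves its guarantee. We first solve the relaxation, then develop three rounding routines, and finally combine them.

### A. Overall Framework

The usual analysis of independent rounding requires all $L$ links of a path to be safe, which calls for an overload probability near $1/L$. A larger probability can be tolerated. By (5), a solution of value $Z$ has only $O(LZ/B)$ heavily loaded links. If each becomes critical with probability well below $B/L$, there are far fewer critical links than requests. Their loads can then be controlled by linear equations while the rounding continues.

**Theorem 1.** *There are an absolute constant $\bar c$ and, for each $\varepsilon>0$, a constant $\tau_\varepsilon$ with the following property. On $\mathrm{ERQN}(L,B)$, a randomized polynomial-time algorithm returns a feasible routing of expected value at least $\rho\cdot\mathrm{LP}$, where*
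$$BJ(\rho)\le\bar c\,\Lambda\quad\text{always},\qquad BJ(\rho)\le(1+\varepsilon)\Lambda\quad\text{if }L/B\ge\tau_\varepsilon .$$
*The parameters $L$ and $B$ may be part of the input.*

### B. Solving the Linear Relaxation

**Lemma 1.** *A feasible assignment of value at least $(1-\frac1{2B})\mathrm{LP}$, using polynomially many columns, can be found in polynomial time.*

*Proof.* If $|K|\le B$, give every request with $\Phi_k\neq\emptyset$ its highest-fidelity path. Otherwise $B<|K|$, and a fully polynomial approximation scheme suffices.

A packing LP with $m$ rows can be solved within a factor $1-O(\xi)$ using $\mathrm{poly}(m,1/\xi)$ calls to an oracle that returns a column of $(1+\xi)$-approximately minimum dual cost [23]. For each request, this oracle is a shortest-path problem with nonnegative dual costs and the single constraint $\sum_{e\in p}-\ln(\eta\pi_e)\le-\ln(\eta T_k)$. That problem has a fully polynomial scheme which approximates the cost and respects the constraint exactly [24]. The scheme only adds and compares constraint lengths, and this can be done exactly by multiplying fidelity factors. ∎

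### C. Rounding for Small Capacities

For small $B$ we use the alteration argument of [10], adapted to requests with several paths.

**Lemma 2.** *A feasible assignment $x$ can be rounded to a feasible routing of expected value at least $(2L)^{-1/B}\operatorname{val}(x)/(4\mathrm e)$.*

*Proof.* Round each positive $a_{eo}$ up to a power of two, and call the result its size. Let $\alpha=(2L)^{-1/B}/(2\mathrm e)$. Each request independently picks path $o$ with probability $\alpha x_o$. Discard a picked path if, on one of its links, the other picked paths of equal or larger size have total size at least $B$.

The expected total size on a link is at most $2\alpha B$. By (1), a picked path is discarded with probability at most $L(2\mathrm e\alpha)^B=1/2$.

On any link, consider a survivor of smallest size $a$. The total size of the other survivors is below $B$, and both this total and $B$ are multiples of $a$. Hence all survivors fit. ∎

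### D. Partial Rounding

The central routine rounds most requests while keeping every load within a prescribed target. The number of requests left over is bounded by a sum of Chernoff terms whose exponents are arbitrarily close to those in (1).

**Lemma 3.** *Let $x$ be an assignment, $\beta\in(1,2]$ and $\xi\in(0,1]$. Given targets $b_e>\ell_e(x)$, put*
$$S=\sum_{e:\ \ell_e(x)>0}\exp\!\Big(-\frac{b_e}{\beta}\,J\Big(\frac{\ell_e(x)}{b_e}\Big)\Big).$$
*In deterministic time polynomial in the input size and $1/\xi$, one can find an assignment $x'$, supported within the support of $x$, such that:*

- *$\operatorname{val}(x')\ge\operatorname{val}(x)-\xi$;*
- *$\ell_e(x')\le b_e+\xi$ for every link $e$;*
- *at most $\frac{\beta}{\beta-1}(S+4)$ requests are fractional.*

*Proof.* Ignore options of zero mass and links of zero load. Let $N$ be the number of remaining options, and set
$$\sigma=\frac{\xi}{2N},\qquad \Gamma=\frac N\sigma,\qquad s=\frac{\xi}{14N\Gamma^3|E|}.$$

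*Potential.* Let $\lambda_e=\ln(b_e/\ell_e(x))>0$. For an assignment $y$, define
$$Y_e(y)=\sum_k\ln\Big(\sum_{o\in O_k}y_o\,\mathrm e^{\lambda_ea_{eo}}\Big)-\lambda_eb_e,\qquad \Psi(y)=\sum_e\mathrm e^{Y_e(y)/\beta}.$$
Jensen's inequality gives
$$Y_e(y)\ge\lambda_e(\ell_e(y)-b_e).\tag{6}$$
Since $\mathrm e^{\lambda a}\le1+a(\mathrm e^\lambda-1)$ for $a\in[0,1]$,
$$Y_e(x)\le(\mathrm e^{\lambda_e}-1)\ell_e(x)-\lambda_eb_e=-b_eJ(\ell_e(x)/b_e).$$
Thus $\Psi(x)\le S$. We start at $y=x$ and maintain $\Psi(y)\le S+1$. Call a link *critical* if $Y_e(y)\ge0$. There are at most $S+1$ critical links.

*Direction.* Call a request *open* if two of its options have mass at least $\sigma$. Suppose that there are $n>\frac\beta{\beta-1}(S+4)$ open requests, and choose two such options $o_k,o'_k$ for each. Given a unit vector $v\in\mathbb R^n$, move mass $tv_k$ from $o'_k$ to $o_k$. This changes $Y_e$ by $\sum_k\ln(1+tu_{ek}v_k)$, where
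$$u_{ek}=\frac{\mathrm e^{\lambda_ea_{eo_k}}-\mathrm e^{\lambda_ea_{eo'_k}}}{\sum_{o\in O_k}y_o\mathrm e^{\lambda_ea_{eo}}},\qquad |u_{ek}|\le\frac{\min\{1,\lambda_e\}}{\sigma}.$$
Put $w_e=\mathrm e^{Y_e(y)/\beta}$ and $A=\sum_ew_eu_eu_e^{\mathsf T}$. At $t=0$,
$$\Psi'=\beta^{-1}\sum_ew_e\,u_e\cdot v,\qquad \Psi''=\beta^{-2}\,v^{\mathsf T}(A-\beta\operatorname{diag}A)\,v .$$

Impose the following homogeneous linear conditions on $v$:

1. $u_e\cdot v=0$ for every critical link;
2. $\Psi'=0$;
3. $\operatorname{val}(y)$ does not change;
4. $\sum_k(y_{o_k}-y_{o'_k})v_k=0$.

They define a subspace of dimension at least $n-S-4>n/\beta$.

The matrix $A-\beta\operatorname{diag}A$ has at most $n/\beta$ positive eigenvalues. Indeed, after deleting the indices with $A_{kk}=0$, whose rows vanish, it is congruent to $\tilde A-\beta I$, where $\tilde A$ is positive semidefinite with trace at most $n$. The subspace therefore contains a unit vector $v$ with $\Psi''\le0$, which we find by diagonalizing the restricted form. We take the step $t=s$. Masses stay nonnegative because $s\le\sigma$.

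*Number of steps and accumulated error.* By condition 4, each step increases $\|y\|_2^2$ by $2s^2$. Hence there are at most $N/(2s^2)$ steps.

For $0\le t\le s$, the function $f_e(t)=\beta^{-1}\sum_k\ln(1+tu_{ek}v_k)$ satisfies
$$f_e\le\tfrac12,\qquad |f_e'|\le2\Gamma,\qquad |f_e''|\le4\Gamma^2,\qquad |f_e'''|\le16\Gamma^3 .$$
So $|(\mathrm e^{f_e})'''|\le48\sqrt{\mathrm e}\,\Gamma^3$. By Taylor's theorem, one step multiplies $\Psi$ by at most $1+14\Gamma^3s^3$. The product over all steps is at most $\exp(7N\Gamma^3s)\le1+1/|E|$. As $S\le|E|$, the invariant $\Psi\le S+1$ is preserved.

*Loads.* On a critical link, $Y_e$ does not increase, by condition 1 and $\ln(1+z)\le z$. On any other link it increases by at most $s\Gamma\lambda_e$. Therefore $Y_e\le s\Gamma\lambda_e$ throughout, and (6) gives $\ell_e(y)\le b_e+\xi/2$.

We stop when at most $\frac\beta{\beta-1}(S+4)$ requests are open. Every other request has exactly one option of mass at least $\sigma$, and we move all its mass there. This changes the value and each load by at most $N\sigma=\xi/2$.

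Exact real arithmetic is not needed. The same linear algebra applies to rational approximations of $w_e$ and $u_e$, and $v$ can be truncated. With polynomially many bits, the error per step is exponentially small, and the slack in the bounds above absorbs it over polynomially many steps. ∎

### E. Completing the Rounding

We round the remaining requests by applying Lemma 3 repeatedly. Before each application we shrink their flow slightly. This creates room on the links that carry many of them, while the other links use a small additive reserve.

For $1\le R\le L$, define
$$g(R)=9\sqrt{R\log_2(16L/R)} .$$

**Lemma 4.** *Let $x$ have at most $n$ fractional requests, and let $1\le R\le L$. In deterministic polynomial time one can find an integral assignment $x'$, using only paths in the support of $x$, with*
$$\ell_e(x')\le\ell_e(x)+g(R)\ \text{ for all }e,\qquad \operatorname{val}(x')\ge\operatorname{val}(x)-\frac nR\,g(R)-33 .$$

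*Proof.* For $j\ge0$, put
$$n_j=2^{-j}n,\quad R_j=2^{-j}R,\quad h_j=\log_2(16L/R_j),\quad \mu_j=2\sqrt{h_j/R_j}.$$
Phase $j$ starts with at most $n_j$ fractional requests and changes only these. If $n_j<32$ or $\mu_j\ge1$, reject them all and stop. The loss is then at most $\max\{32,\mu_jn_j\}$.

Otherwise, let $\ell_e$ be the load due to these requests. Multiply their path masses by $1-\mu_j$, and move the removed mass to rejection. This loses at most $\mu_jn_j$. Then apply Lemma 3 to these requests, with $\beta=2$ and $b_e=\ell_e+\mu_jR_j$.

For $\ell_e>0$, write $\tilde\ell_e=(1-\mu_j)\ell_e$. We have $b_e-\tilde\ell_e\ge\mu_jR_j$. By concavity of the logarithm,
$$\ln(b_e/\tilde\ell_e)\ge\ln\big(1+\mu_j(1+R_j/\ell_e)\big)\ge\mu_j\ln(2+R_j/\ell_e).$$
By (4), the contribution of $e$ to $S$ is therefore at most
$$(2+R_j/\ell_e)^{-h_j}\le2^{1-h_j}\frac{\ell_e}{R_j}=\frac{\ell_e}{8L}.$$
By (5), $S\le n_j/8$. At most $n_j/4+8\le n_{j+1}$ requests remain fractional, as required.

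Apart from the tolerance $\xi$, phase $j$ adds at most $\mu_jR_j$ to each load and loses at most $\mu_jn_j=(n/R)\mu_jR_j$. Since $h_j=h_0+j$ and $h_0\ge4$,
$$\sum_j\mu_jR_j\le2\sqrt{Rh_0}\sum_{j\ge0}2^{-j/2}(1+j/8)<8.9\sqrt{Rh_0}.$$
There are logarithmically many phases. Choosing their tolerances to sum to at most $0.1$ proves both bounds. ∎

### F. Assembling the Method

*Proof of Theorem 1.* Let $x$ be a feasible assignment of value $Z$ on a pool of columns. We first bound the ratio $\rho$ relative to $Z$.

If at most $B$ requests have a column, route them all. Otherwise any $B$ of them can be routed together, and we keep such a routing as a fallback. It absorbs additive losses, because for $z,c\ge0$,
$$\max\{z-c,\,B\}\ge\frac{zB}{B+c}\ge z\Big(1-\frac cB\Big).\tag{7}$$

Fix $\kappa\in(0,1/10]$. Choose $\omega\in(0,1]$ with $81\,\omega\,(1+\log_2(16/\omega))\le\kappa^3\ln2$. Let $B_0\ge1/\omega$ be a sufficiently large constant depending only on $\kappa$.

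*Case 1: $B\le\kappa\Lambda+B_0$.* Lemma 2 gives
$$BJ(\rho)\le B\ln(1/\rho)=\ln(2L)+B\ln(4\mathrm e)\le\Lambda+4B\le(1+4\kappa)\Lambda+4B_0 .$$

*Case 2: $\kappa\Lambda+B_0<B\le L$.* Put $g=g(\omega B)$. Since $\Lambda\ge\ln2$, the choice of $\omega$ gives $g^2\le\kappa^3B\Lambda$. Hence $g\le\kappa B$ and $g\le\kappa\sqrt{B\Lambda}$. Set
$$\beta=1+\kappa,\qquad B'=B-g-1,\qquad B''=B'/\beta-1\ge(1-3\kappa)B,$$
and define $\alpha\in(0,1)$ by
$$B''J(\alpha)=\ln\frac{\mathrm e\beta L}{\kappa\omega B}.\tag{8}$$

Scale the path masses of $x$ by $\alpha B'/B$, and write the resulting loads as $t_eB'$. Then $t_e\le\alpha$, and $\sum_et_e\le\alpha LZ/B$ by (5). Apply Lemma 3 with $b_e=B'$ and $\xi=1$. Since $\mathrm e^{-J(t)}\le\mathrm e\,t$,
$$S=\sum_e\mathrm e^{-J(t_e)}\mathrm e^{-B''J(t_e)}\le\frac{\mathrm e\,\alpha LZ}{B}\,\mathrm e^{-B''J(\alpha)}=\frac{\kappa\omega\alpha Z}{\beta}.$$
At most $\omega\alpha Z+4\beta/\kappa$ requests remain fractional. Reject $\lceil4\beta/\kappa\rceil$ of them, or all of them if there are fewer. Then apply Lemma 4 with $n=\omega\alpha Z$ and $R=\omega B$.

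The final loads are at most $B'+1+g=B$. The final value is at least $\alpha Z(B-2g-1)/B-c_1$, where $c_1=\lceil4\beta/\kappa\rceil+34$. By (7), we achieve $\rho=\alpha(1-\gamma)$ with $\gamma=(2g+1+c_1)/B\le1/2$. Now (2), (3) and (8) give
$$\sqrt{BJ(\rho)}\le\sqrt{BJ(\alpha)}+\gamma\sqrt B\le\sqrt{\frac{\Lambda+O_\kappa(1)}{1-3\kappa}}+2\kappa\sqrt\Lambda+1 .$$

*Case 3: $B>\max\{L,\kappa\Lambda+B_0\}$.* Put $g=g(L)=18\sqrt L$. Find an optimal vertex of the relaxation on the pool, with capacities reduced to $B-g$. Its value $Z'$ is at least $(1-g/B)Z$.

At a vertex, the number of positive variables is at most $|K|$ plus the number of saturated links. By (5), at most $LZ'/(B-g)$ requests are therefore fractional. Lemma 4 with $R=L$ gives a feasible routing of value at least
$$Z'-\frac{gZ'}{B-g}-33\ \ge\ \Big(1-\frac{2g}B\Big)Z-33 .$$
By (7), we achieve $\rho=1-69\sqrt L/B\ge1/2$. By (2), $BJ(\rho)\le69^2L/B=O(\Lambda)$.

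*Conclusion.* In Cases 1 and 2 we have $BJ(\rho)\le(1+O(\kappa))\Lambda+O_\kappa(1)$, and $\Lambda$ is bounded below by a positive constant depending on $\kappa$. Taking $x$ from Lemma 1 and measuring against $\mathrm{LP}$ adds at most $1/(2\sqrt B)\le\min\{1,\sqrt\Lambda\}$ to $\sqrt{BJ(\rho)}$. The first claim follows with $\kappa=1/10$. The second follows by taking $\kappa$ small in terms of $\varepsilon$, and then $L/B$ large. ∎

Algorithm 1 summarizes the procedure.

> **Algorithm 1. Column generation with guaranteed rounding**
> 1. Generate columns and a fractional solution $x$ (Lemma 1).
> 2. If $B\le\kappa\Lambda+B_0$, round $x$ by Lemma 2.
> 3. Otherwise, if $B\le L$, scale $x$ and apply Lemmas 3 and 4 as in Case 2.
> 4. Otherwise, pass to a vertex with reduced capacities and apply Lemma 4.
> 5. Return the better of this routing and the fallback.

The rounding never leaves the column pool. The framework of [1] certifies LP optimality by exact pricing and then solves the integer program on its pool. Its output is at least as good as any rounding of that pool, which gives the following consequence.

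**Corollary 1.** *On $\mathrm{ERQN}(L,B)$, the hybrid framework of [1], run to certified LP optimality, attains the ratio of Theorem 1, whichever columns its sampler proposes.*

This corollary concerns solution quality only. Exact pricing and the final integer program are NP-hard, and Algorithm 1 needs neither.

## VI. Performance Limits

This section shows that Theorem 1 is optimal. We describe a family of instances, bound their optima from both sides, and then choose the parameters.

**Theorem 2.** *There are absolute constants $\underline c>0$ and $L_0$, and for each $\varepsilon\in(0,1)$ a constant $\tau'_\varepsilon$, with the following property. Fix $L\ge L_0$, $B\ge1$ and $\rho\in(0,1]$. Suppose that either*

- *$BJ(\rho)\le\underline c\,\Lambda$, or*
- *$L/B\ge\tau'_\varepsilon$ and $BJ(\rho)\le(1-\varepsilon)\Lambda$.*

*Then:*

1. *a randomized (respectively, quantum) polynomial-time algorithm with expected value at least $\rho\cdot\mathrm{OPT}$ on $\mathrm{ERQN}(L,B)$ would imply $\mathrm{NP}\subseteq\mathrm{BPP}$ (respectively, $\mathrm{NP}\subseteq\mathrm{BQP}$);*
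2. *some instance of $\mathrm{ERQN}(L,B)$ has $\mathrm{OPT}<\rho\cdot\mathrm{LP}$.*

*Both statements hold with unit demands, identical links, and a common threshold $F_k>0.9$.*

### A. Instance Construction

*Parameters.* Fix $\kappa\in(0,1/2]$ and a positive integer $R\le B$ with $L/R\ge\tau(\kappa)$. Here $\tau(\kappa)\ge400$ is a sufficiently large constant. Put $D=\lfloor L/5\rfloor$, and define $\alpha\in(0,1)$ by
$$RJ(\alpha)=(1-\kappa)\ln(L/R).\tag{9}$$
Let $r$ and $\delta$ be given by Lemma 7 below, and take a projection game with $Q\le\delta^{-c_0}$. Set
$$N_0=4L^2\big(D|U|BR^2r^2Q^2\big)^{2L}.$$
Let $M$ be the least multiple of $BR^2$ that is at least $\max\{DBN_0,10/\alpha\}$, and put $Z=|U|M$. For fixed $L$ and $B$, these numbers are polynomial in the size of the game.

*Items and bundles.* An *item* is a triple $(u,a,j)\in U\times[Q]\times[M]$. Divide $[M]$ into blocks of size $B$. A *bundle* consists of the $BQ$ items with a given $u$ and with $j$ in a given block. A set of items is *balanced* if it has at most $B$ items in each bundle. A balanced set has at most $Z$ items.

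*Shared links.* Create $m=DZ/R$ vertex-disjoint *shared links*, and divide them into *groups* of $R$ links. Each shared link receives the items of $R$ *slots*. All slots are sampled independently, as follows.

1. Choose a uniform $v\in W$ and $r$ independent uniform edges $u_1v,\dots,u_rv$, with maps $\varphi_1,\dots,\varphi_r$.
2. Choose a uniformly random function $\chi:\Sigma\to[r]$.
3. For every $i\in[r]$ and $a\in[Q]$, *draw* an independent uniform index $j_{ia}\in[M]$.
4. Put the item $(u_i,a,j_{ia})$ in the slot if $\chi(\varphi_i(a))=i$.

*Deletions.* Call the bundles and the groups *owners*. Form a bipartite multigraph $I$ between owners and shared links. A bundle has one edge for each occurrence of one of its items in a link, and a group is joined to its $R$ links. Delete every bundle on a cycle of $I$ of length at most $4L$, counting parallel edges as cycles. Also delete every item with more than $2D$ occurrences.

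*Network.* Give each remaining owner a private entry link. Each surviving item becomes a unit request with a *designated path*. This path starts with the entry link of its bundle and visits the item's shared links in turn, through new connecting links. It ends with a private tail that brings its length to exactly $L$, which is possible because $4D+1<L$.

Each group receives a path through its $R$ links, built in the same way, and $B-R$ identical unit *filler requests* between the ends of that path. The total number of fillers is
$$Z_{\rm f}=(B-R)DZ/R^2 .$$

All capacities equal $B$. Set $\eta=1$, $\pi_e=\pi=1-\frac1{10L}$ and $F_k=(1+3\pi^L)/4>0.9$. A path then meets the fidelity threshold exactly when it has at most $L$ links.

**Lemma 5.** *The designated path of each request is its only feasible path.*

*Proof.* Two distinct feasible paths would create a cycle of length at most $2L$. Suppose that such a cycle exists.

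No surviving bundle meets a shared link twice, so the paths of each owner form a tree. Different trees meet only in shared links. Take the owners of the private links on the cycle, and the shared links with an endpoint on the cycle. These are at most $4L$ vertices of $I$. Every cycle of $I$ contains a bundle, so after the deletions these vertices induce a forest.

Our cycle thus lies in a graph obtained by gluing trees along single links in the pattern of a forest. Gluing two trees along one link gives a tree, so this graph has no cycle, a contradiction. ∎

### B. Instances with a Large Optimum

**Lemma 6.** *If the game has value $1$, then $\mathrm{OPT}\ge(1-30/D)Z+Z_{\rm f}$ with probability at least $0.9$. If all maps $\varphi_{uv}$ are bijections, the same statement holds for $\mathrm{LP}$, whatever the value of the game.*

*Proof.* We first bound the deletions. A cycle of $I$ through $t$ bundles uses $2t$ distinct draws. These form $t$ pairs, each falling in one bundle. The draw by which the cycle leaves a bundle and the draw by which it enters the next belong to the same group.

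There are $DZrQ$ draws in all, and $R^2rQ$ in each group. Given all choices other than the draws, $t$ disjoint pairs all collide in this way with probability at most $(B/M)^t$. The expected number of such cycles is thus at most $(D|U|BR^2r^2Q^2)^t$. Summing over $t\le2L$, the expected number of deleted bundles is at most $N_0$. This is at most a fraction $1/D$ of the $Z/B$ bundles.

In one slot, the number of occurrences of a fixed item has mean $1/Z$. Its second moment is at most $1/Z+r^2/(ZM)\le2/Z$. Over the $DZ$ slots, the mean is $D$ and the variance is at most $2D$. By Chebyshev's inequality, the item occurs more than $2D$ times with probability at most $2/D$.

Suppose that a labeling satisfies every edge. Select the $Z$ items $(u,a,j)$ in which $a$ is the label of $u$. Each bundle contains $B$ of them. Each slot contains exactly one, the one whose index $i$ is the color of the label of $v$. These items therefore fit together with all fillers. In expectation at most $3Z/D$ of them are deleted, and Markov's inequality gives the claim.

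If all maps are bijections, every slot contains exactly $Q$ items, counted with multiplicity. Giving mass $1/Q$ to every surviving item and mass $1$ to every filler is then feasible. The same deletion estimate applies. ∎

### C. Instances with a Small Optimum

A set $z$ of items *overloads* a shared link if its items occur there more than $R$ times. When the game has small value, every large balanced set overloads a link about as often as a Poisson load would. Appendix A proves the following precise statement.

**Lemma 7.** *For each $\kappa\in(0,1/2]$ there is a constant $c_\kappa$ such that every $\alpha\in(0,1)$ admits $r$ and $\delta$ with the following property. Suppose that the game has value at most $\delta$, that $Q\le\delta^{-c_0}$, and that $RJ(\alpha)\ge c_\kappa$. Then a fixed balanced set of at least $\alpha Z$ items overloads a given shared link with probability*
$$q\ge\alpha\ln(\mathrm eQ/\alpha)\,\exp\big(-(1+\kappa)RJ(\alpha)-c_\kappa\big).$$

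**Lemma 8.** *Suppose that the game has value at most $\delta$, and that $R=B$ or $\alpha\ge1/2$. Then $\mathrm{OPT}\le\alpha Z+Z_{\rm f}$ with probability at least $0.9$.*

*Proof.* Put $S=\alpha Z\ln(\mathrm eQ/\alpha)\ge\alpha Z\ge10$. There are at most $(\mathrm eQ/\alpha)^{\alpha Z+1}\le\mathrm e^{1.1S}$ sets of $\lceil\alpha Z\rceil$ items. For each balanced one, (9) and Lemma 7 show that the expected number of overloaded links is
$$mq\ge\tfrac16\,S\,(L/R)^{\kappa^2}\mathrm e^{-c_\kappa}\ge16S,$$
provided $\tau(\kappa)$ is large. The links are sampled independently. By (1) and a union bound, with probability at least $1-\mathrm e^{-0.9S}\ge0.9$, every balanced set of at least $\alpha Z$ items overloads at least $8S$ links. Assume that this holds.

Consider a feasible routing, and let $z$ be its set of admitted items. By Lemma 5, all requests use their designated paths. The entry links force $z$ to be balanced. If $R=B$, no link can be overloaded, so $|z|<\alpha Z$.

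Now let $\alpha\ge1/2$. Define the total excess $X(z)=\sum_e(n_e(z)-R)_+$, where $n_e(z)$ counts the items of $z$ on shared link $e$. As long as $|z|\ge\alpha Z$, at least $8S\ge Z$ links are overloaded. Since $|z|\le Z$, some item lies on at least $R$ of them, and removing it lowers the excess by at least $R$. Repeating this gives $X(z)\ge R(|z|-\alpha Z)$.

Each group must reject at least as many fillers as the largest excess among its $R$ links. Hence at least $X(z)/R\ge|z|-\alpha Z$ fillers are rejected, and the routing has value at most $\alpha Z+Z_{\rm f}$. ∎

### D. Best Attainable Solution Quality

*Proof of Theorem 2.* The ratio
$$\rho_0=\frac{\alpha Z+Z_{\rm f}}{(1-30/D)Z+Z_{\rm f}}$$
depends only on $L,B,R,\kappa$. We first show that both conclusions hold for every $\rho>\rho_0$, provided $R=B$ or $\alpha\ge1/2$.

An algorithm with expected ratio $\rho$ exceeds $\rho_0\,\mathrm{OPT}$ with probability at least $\rho-\rho_0$. Run it a constant number of times, and accept if some routing has value above $\alpha Z+Z_{\rm f}$. By Lemmas 6 and 8, this decides the problem of Fact 1 with bounded error, which proves statement 1.

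For statement 2, take the complete bipartite graph with $n$ vertices on each side, $Q=\lceil2/\delta\rceil$ labels, and independent random bijections. By (1), a fixed labeling satisfies a fraction $2/Q$ or more of the edges with probability $\mathrm e^{-\Omega(n^2/Q)}$. There are only $Q^{2n}$ labelings, so for large $n$ some such game has value at most $\delta$. Lemmas 6 and 8 then give an instance with $\mathrm{OPT}\le\rho_0\,\mathrm{LP}$.

It remains to choose $R$ and $\kappa$ so that no $\rho\le\rho_0$ meets the hypothesis of the theorem.

*Large $L/B$.* Take $R=B$ and $\kappa=\varepsilon/2$. If $\rho\le\rho_0$, then $\rho(1-30/D)\le\alpha$. By (2), (3) and (9),
$$\sqrt{(1-\varepsilon/2)\ln(L/B)}\le\sqrt{BJ(\rho)}+30\sqrt B/D\le\sqrt{BJ(\rho)}+1 .$$
For $L/B\ge\tau'_\varepsilon$ with $\tau'_\varepsilon$ large, this implies $BJ(\rho)>(1-\varepsilon)\Lambda$.

*Bounded $L/B$.* Let $\tau=\max\{\tau'_{1/2},\tau(1/2)\}$. The previous case covers $L/B\ge\tau$ for any $\underline c\le1/2$. For $L/B<\tau$, take $\kappa=1/2$ and $R=\lfloor L/\tau\rfloor<B$.

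If $L_0$ is large, then $\tau\le L/R\le2\tau$, so $1\le RJ(\alpha)\le\ln(2\tau)$. Consequently $\alpha\ge1/2$, and (2) gives $1-\alpha\ge L^{-1/2}\ge60/D$. Moreover $Z+Z_{\rm f}\le2\tau^2ZB/L$. Hence
$$1-\rho_0\ge\frac{(1-\alpha-30/D)Z}{Z+Z_{\rm f}}\ge\frac{\sqrt L}{4\tau^2B}.$$
By (2), every $\rho\le\rho_0$ has $BJ(\rho)\ge L/(32\tau^4B)\ge\Lambda/(32\tau^4)$. We may take $\underline c=1/(33\tau^4)$. ∎

The table in Section I follows from Theorems 1 and 2, because $J(\rho)\sim\ln(1/\rho)$ as $\rho\to0$ and $J(\rho)\sim(1-\rho)^2/2$ as $\rho\to1$. The theorems also determine the capacity needed for a fixed target gap, since $\Lambda\sim\ln L$ when $B=O(\ln L)$.

**Corollary 2.** *Assume $\mathrm{NP}\not\subseteq\mathrm{BQP}$, and fix $\gamma\in(0,1)$. As $L\to\infty$, the least $B$ for which a gap of at most $\gamma$ can be guaranteed in polynomial time is*
$$(1+o(1))\,\frac{\ln L}{J(1-\gamma)},$$
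*for classical and quantum algorithms alike. For a 1% gap, $1/J(0.99)\approx1.99\times10^4$.*

## VII. Conclusion and Perspectives

We determined the worst-case optimality gap of fidelity-constrained entanglement routing in terms of the hop bound $L$ and the capacity ratio $B$. Column generation followed by partial rounding attains $BJ(\rho)=O(\ln(1+L/B))$ on every topology, with leading constant one as $L/B\to\infty$. Neither bound can be improved by rounding the path relaxation. Unless $\mathrm{NP}\subseteq\mathrm{BQP}$, neither can be improved by any polynomial-time method, including one with quantum pricing.

These are worst-case statements, and the constants in our proofs are large. They do not improve on the gaps measured on the small benchmarks of [1], and they do not exclude a quantum benefit in running time or on typical instances. They do show that a gap below 1% cannot be guaranteed on general networks with long routes and moderate capacities.

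Natural next steps are to treat weighted requests, to find the leading constant when $B=\Omega(L)$, and to study planar or geometric networks, to which our high-girth construction does not apply.

## Appendix A: Proof of the Overload Bound

We prove Lemma 7. Fix a balanced set $z$ with $|z|\ge\alpha Z$. Let $z_{ua}$ be the fraction of indices $j$ with $(u,a,j)\in z$, so that $\sum_az_{ua}\le1$. For $v\in W$ and $b\in\Sigma$, define
$$p_v(b)=\mathbb E_{uv}\sum_{a:\ \varphi_{uv}(a)=b}z_{ua},\qquad \alpha_v=\sum_bp_v(b)\le1,$$
where $uv$ is a uniform edge at $v$. By biregularity, $\mathbb E_v\alpha_v=|z|/Z\in[\alpha,1]$.

Label each $u$ at random, using label $a$ with probability at least $z_{ua}$, and label each $v$ by a maximizer of $p_v$. Since the game has value at most $\delta$,
$$\mathbb E_v\sum_bp_v(b)^2\le\mathbb E_v\max_bp_v(b)\le\delta.\tag{A1}$$

In a slot, call $(i,a)$ *marked* if $(u_i,a,j_{ia})\in z$. Marks are independent of $\chi$, and given $v$ they are independent for different $i$. Let $X$ be the number of marked pairs with $\chi(\varphi_i(a))=i$. Then $\mathbb EX=|z|/Z$, and
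$$q=\Pr[X_1+\dots+X_R>R]$$
for independent copies of $X$.

*Small $\alpha$.* Take $r=2$ and $\delta=\alpha^2/8$. Since $1-\mathrm e^{-t}\ge t/2$ on $[0,1]$, each index $i$ has a marked label with probability at least $\alpha_v/2$, given $v$. Hence $\Pr[X\ge1]\ge\alpha/4$.

Both indices have a marked label with probability at least $\alpha^2/4$. By (A1), marked labels of the two indices have the same projection with probability at most $\delta$. Two distinct projections receive the required colors with probability $1/4$, so $\Pr[X\ge2]\ge\alpha^2/32$. Therefore
$$q\ge\Big(\frac\alpha4\Big)^{R-1}\frac{\alpha^2}{32}=\frac\alpha8\Big(\frac\alpha4\Big)^R .$$
We have $Q\le(8/\alpha^2)^{c_0}$ and $J(\alpha)\ge\ln(1/\alpha)-1$. So there is $\alpha_0=\alpha_0(\kappa)>0$ such that
$$\ln(4/\alpha)+\ln\big(8\ln(\mathrm eQ/\alpha)\big)\le(1+\kappa)J(\alpha)\qquad\text{for }\alpha\le\alpha_0 .$$
This proves the lemma for $\alpha\le\alpha_0$ and every $R\ge1$.

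*Large $\alpha$: parameters.* Let $\alpha>\alpha_0$. Choose $w_0$ with $\alpha_0w_0\ge2\ln(1+w_0)+2$, and set
$$\nu=2(1+w_0)^2,\quad \theta=\frac\kappa{4\nu},\quad r=\lceil1/\theta\rceil,\quad \delta=\tfrac12\theta\,\mathrm e^{-w_0},\quad H=r\delta^{-c_0}.$$
These depend only on $\kappa$, and $0\le X\le H$. By taking $c_\kappa\ge H^2J(\alpha_0)$, we ensure that $R\ge H^2$.

*Moment generating function.* In $\binom Xj$, count only the $j$-tuples with distinct indices $i$ and distinct projections. By Jensen's inequality and (A1),
$$\mathbb E\binom Xj\ \ge\ \binom rjr^{-j}\,\mathbb E_v\sum_{b_1,\dots,b_j\text{ distinct}}\ \prod_{t=1}^jp_v(b_t)\ \ge\ \binom rjr^{-j}\Big(\alpha^j-\binom j2\delta\Big).$$
Multiplying by $w^j$, for $w\ge0$, and summing over $j$ gives
$$\mathbb E(1+w)^X\ge(1+\alpha w/r)^r-\tfrac12\delta w^2\mathrm e^w .$$
Write $w=\mathrm e^\lambda-1$ and $\psi(\lambda)=\ln\mathbb E\,\mathrm e^{\lambda X}$. For $0\le w\le w_0$, it follows that
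$$\psi(\lambda)\ge\alpha w-\frac{w^2}{2r}-\delta w^2\mathrm e^w\ge\alpha w-\theta w^2.\tag{A2}$$

*Change of measure.* Let $t=1+H/\sqrt R\le2$. The function $\psi(\lambda)-t\lambda$ vanishes at $0$ and has negative derivative there. By (A2) and $\theta w_0^2\le1$, it is positive at $\ln(1+w_0)$. Hence $\psi'(\lambda)=t$ at some point $\lambda$ in between. Fix this $\lambda$ and the corresponding $w$.

Tilt the law of each $X_i$ by $\mathrm e^{\lambda X_i-\psi(\lambda)}$. Under the tilted law, the sum has mean $R+H\sqrt R$ and variance at most $RH^2/4$. It thus lies in $(R,R+2H\sqrt R)$ with probability at least $3/4$. Undoing the tilt gives
$$q\ge\tfrac34\exp\big(R\psi(\lambda)-\lambda R-2\lambda H\sqrt R\big).$$
Since $2\lambda H\sqrt R\le\theta Rw^2+H^2/\theta$, inequality (A2) yields
$$-\ln q\le R\big(f(w)+2\theta w^2\big)+H^2/\theta+1,\qquad f(w)=\ln(1+w)-\alpha w .$$

The function $f$ attains its maximum $J(\alpha)$ at $w_*=1/\alpha-1\le w_0$, and $f''\le-2/\nu$ on $[0,w_0]$. So $f(w)\le J(\alpha)-(w-w_*)^2/\nu$ on this interval. Evaluating at $0$ gives $w_*^2\le\nu J(\alpha)$. Therefore
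$$2\theta w^2\le4\theta(w-w_*)^2+4\theta w_*^2\le(w-w_*)^2/\nu+\kappa J(\alpha),$$
and so $-\ln q\le(1+\kappa)RJ(\alpha)+H^2/\theta+1$.

Finally, $\alpha\ln(\mathrm eQ/\alpha)\le\ln(\mathrm eH/\alpha_0)$, which depends only on $\kappa$. Enlarging $c_\kappa$ completes the proof. ∎
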